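\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{{\boldsymbol{p}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{teh}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\begin{document}

\title{\sc Existence and Rigidity for Quasiclassical Deformations of Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The families of curves $p^N=\sum_n u_n(k)p^n$, with general polynomial coefficients of prescribed degrees $d_n$, which admit a nontrivial deformation $\partial_t\p=\partial_xQ$ are determined for every $N$. They are the hyperelliptic families with $d_1\le d_0+1$, two series of rational curves and seven families of elliptic curves. All their deformations are found, and every other family is proved to be rigid. Singular curves and energy-dependent spectral problems are also discussed.
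\end{abstract}

\section{Introduction}

Algebraic curves which depend on space and time variables underlie both the Whitham equations and the dispersionless integrable hierarchies \cite{FFM}-\cite{AK}. It is therefore natural to ask which families of curves can carry such a dynamics.

We consider the families
\begin{equation}\label{curve}
F(p,k):=p^N-\sum_{n=0}^{N-1}u_n(k)p^n=0,\qquad u_n=\sum_{j=0}^{d_n}u_{n,j}k^j,
\end{equation}
in which all the coefficients $\bu=(u_{n,j})$ are independent fields. A quasiclassical deformation is an evolution equation for the algebraic function $\p=\p(k)$ of the form
\begin{equation}\label{flow}
\partial_t\p=\partial_xQ,\qquad Q=\sum_{r=0}^{N-1}a_r(k)\p^r,\quad a_r\in\C[k],
\end{equation}
where the coefficients of the $a_r$ depend on the fields. The \emph{flux} $Q$ is \emph{consistent} if \eqref{flow} gives $\deg\partial_tu_n\le d_n$ for all $n$. Changes of the variable $x$ and gauge transformations of $\p$ supply consistent fluxes for every $d=(d_0,\dots,d_{N-1})$. We call these trivial, and we call a family \emph{rigid} if it has no others.

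Kodama and Konopelchenko \cite{KK} raised the problem of classifying the curves which admit integrable deformations \eqref{flow}. Konopelchenko and Mart\'{\i}nez Alonso \cite{KM} obtained fluxes by truncating solutions of a Lenard relation, and gave a system of inequalities on $d$ which is sufficient for their consistency (see also \cite{KKM}). For $N=2$ it reads $d_1\le d_0+1$. It has twelve nonzero solutions for $N=3$, all of genus at most one \cite{KKMM}. The most complete result is that of Konopelchenko, Mart\'{\i}nez Alonso and Medina \cite{KMM}, who found eight solutions for $N=4$ and seven for each $N\ge5$.

These works classify the solutions of a sufficient condition for one construction. The condition is not necessary, since it fails for the genus zero Whitham flows \cite{Kr} with three or more finite poles. It thus remained open whether other fluxes could deform the remaining families, for instance the general plane quartic.

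In this paper we settle the question for all $N$ and $d$, with no ansatz for the $a_r$, which may even depend on $x$ and on derivatives of $\bu$. Theorem \ref{main} lists the non-rigid families. For $N=2$ the condition of \cite{KM} turns out to be necessary. There are thirteen such families for $N=3$, thirteen for $N=4$, and $\frac12N(N+1)+N-2$ for $N\ge5$. In particular, \emph{for $N\ge3$ every family of genus at least two is rigid}. Theorem \ref{hier} describes all consistent fluxes of the non-rigid families.

The main new points are the rigidity of all other families and the completeness of this description. The non-rigid families absent from \cite{KMM} are related by changes of gauge and normalization to the rational orbits of \cite{Kr,AK} and to a traceless cubic of \cite{KKMM}. The proof rests on two obstructions. The branch points of the curve must be functionally independent, and the relations among the leading coefficients of $\p$ at infinity must be linear. Both are derived from the monodromy of the ramification points.

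We also show that singular plane models of curves of any genus do carry hierarchies (Theorem \ref{sing}), and we extend the rigidity to energy-dependent differential operators (Theorem \ref{disp}). A related classification, for difference operators without energy dependence, has recently been given by Carpentier \cite{Ca}. Constrained families, such as $p^N=u_0(k)$ in \cite{KK}, and logarithmic or nonlocal fluxes are outside the scope of our classification.

\section{Algebraic curves}

Throughout, $N\ge2$, the $d_n$ are non-negative and not all zero, and $d_N:=0$. We index the degrees as in \cite{KM}; the order is reversed in \cite{KKMM,KMM}. Put
\[
\T:=\Big\{G=\sum_{n=0}^{N-1}G_n(k)p^n:\ G_n\in\C[k],\ \deg G_n\le d_n\Big\}.
\]
The family \eqref{curve} is the affine space $\M:=p^N-\T$. For $F\in\M$ let
\[
A:=\C[k,p]/(F),\qquad Z:=\{(k,p)\in\C^2:\ F=F_p=0\}.
\]
Elements of $A$ are represented by polynomials of degree less than $N$ in $p$.

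Let $\phi$ be the least concave function on $[0,N]$ with $\phi(n)\ge d_n$ for all $n$. It is positive on $(0,N)$. We define $s_1\ge\dots\ge s_N$ by
\[
\phi(n)=s_1+\dots+s_{N-n},
\]
and we set
\[
b:=2\sum_{n=1}^{N-1}\phi(n),\qquad \sigma:=\min_{0\le n<N}(d_n-d_{n+1}).
\]
By Newton's theorem \cite{Wa} the branches $p_1,\dots,p_N$ of $\p$ are Laurent series at infinity in some root $z=k^{1/l}$. The degree of such a series means its largest exponent of $k$.

\begin{lem}\label{gen}
On a dense Zariski open set $\M^\circ\subset\M$ the following hold.
\begin{enumerate}
\item[(a)] $\deg u_n=d_n$, $\deg p_i=s_i$, and $\deg(p_i-p_j)=\max(s_i,s_j)$ for $i\ne j$.
\item[(b)] $F$ is irreducible, $Z$ consists of $b$ points, and $p\,F_kF_{pp}\neq0$ on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Newton polygon rule the branches have degrees $s_i$, and their leading coefficients are the nonzero roots of the edge polynomials. These roots are simple when only the two end terms of the edge are present, hence for generic $F$. This gives (a).

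The space $\T$ contains $1$, $p$ and some $kp^m$. So the linear system spanned by $p^N$ and $\T$ has no base points in $\C^2$ and has a two-dimensional image. Its generic member is irreducible by Bertini's theorem.

The equations $F(P)=F_p(P)=0$ can be solved for $u_{0,0}$ and $u_{1,0}$. Hence $\{(F,P):P\in Z\}$ is smooth and irreducible of dimension $\dim\M$. Its subset $p=0$ has smaller dimension. By Sard's theorem the Jacobian $F_kF_{pp}$ of the two equations is nonzero on $Z$ for generic $F$. The number of points of $Z$ is then the degree of the discriminant, which is $2\sum_{i<j}s_i=b$.
\end{proof}

\noindent{\bf Notation convention.} \emph{$U$ denotes a small polydisc in $\M^\circ$, which we shrink when necessary. On $U$ the points of $Z$ and the coefficients of the $p_i$ are holomorphic. Derivatives with respect to $x$, $t$ and $\bu$ are taken at fixed $k$.}

\subsection{Expansions at infinity}

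Let $K:=\C((k^{-1}))[p]/(F)$. Evaluation on the branches identifies $K$ with the space of $N$-tuples $g=(g_1,\dots,g_N)$ of series in $z$ which are permuted by $z\mapsto e^{2\pi i/l}z$ in the same way as the $p_i$. In this form $K$ does not depend on $F\in U$, although its subspace $A$ does. For $g\in K$ we write
\begin{equation}\label{br}
[g]:=\sum_{i=1}^Ng_i\prod_{j\ne i}(p-p_j)=\sum_{n=0}^{N-1}[g]_n\,p^n,\qquad [g]_n\in\C((k^{-1})).
\end{equation}
This is the remainder of $F_p\,g$ modulo $F$. Define
\[
\Lambda:=\{g:\ \deg[g]_n\le d_n\ \ \forall n\},\qquad
\hL:=\{g:\ \deg g_i\le s_i\ \ \forall i\}.
\]
The space $\hL$ does not depend on $F\in U$, while $\Lambda$ may.

\begin{lem}\label{lat}
(a) $g\in\hL$ if and only if $\deg[g]_n\le\phi(n)$ for all $n$. In particular $\Lambda\subset\hL$.

(b) $A\cap\Lambda=\{\alpha\p+\beta:\ \alpha\in\C,\ \beta\in\C[k],\ \deg\beta\le\sigma\}$, where $\beta=0$ if $\sigma<0$.
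\end{lem}

\begin{proof}
(a) If $g\in\hL$, each term of $[g]_n$ in \eqref{br} has degree at most $s_1+\dots+s_{N-n}=\phi(n)$. Conversely, $\deg\big(p_iF_p(p_i)\big)=\sum_j\max(s_i,s_j)\ge\phi(n)+ns_i$, that is,
\begin{equation}\label{est}
\deg\frac{p_i^{\,n-1}}{F_p(p_i)}\le-\phi(n).
\end{equation}
It remains to apply this to $g_i=\sum_n[g]_np_i^n/F_p(p_i)$.

(b) Let $q\in A\cap\Lambda$ have degree $r\ge1$ in $p$. Its leading coefficient is
\[
q_r=\sum_{i=1}^{r+1}q(p_i)\prod_{j\le r+1,\ j\ne i}(p_i-p_j)^{-1}.
\]
In the $i$th term $\deg q(p_i)\le s_i$. The difference $p_i-p_j$ with the largest $j$ has degree at least $s_i$, and the other differences have degrees at least $s_1,\dots,s_{r-1}$ respectively. Hence $\deg q_r\le-\phi(N-r+1)$. As $q_r$ is a nonzero polynomial, $r=1$ and $q_1$ is constant. Finally $[\p]=pF_p-NF\in\T$, and $[\beta]=\beta F_p$ lies in $\T$ exactly when $\deg\beta\le\sigma$.
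\end{proof}

\subsection{Ramification points}

For $G\in\T$ let $\partial_G$ be the constant vector field on $\M$ with $\partial_GF=-G$. Implicit differentiation gives
\begin{equation}\label{var}
\partial_G\p=\frac{G}{F_p}\in\Lambda,\qquad \partial_Gk(P)=\frac{G(P)}{F_k(P)},\quad P\in Z.
\end{equation}
Let $\rho:\T\to\C^Z$ be restriction to $Z$. By \eqref{var}, $\rho$ is onto if and only if the branch points $k(P)$ are independent functions of $\bu$.

A polynomial vanishes on $Z$ exactly when it is divisible by $F_p$ in $A$. So $\ker\rho=\{[q]:q\in A\cap\Lambda\}$, and by Lemma \ref{lat} the codimension of $\rho(\T)$ is
\begin{equation}\label{delta}
\delta:=b-\sum_{n=0}^{N-1}(d_n+1)+1+\max(0,\sigma+1).
\end{equation}

\noindent{\bf Example.} For the general plane curve of degree $N$ we have $d_n=N-n$, $b=N(N-1)$ and $\sigma=1$. Thus $\delta=\frac12(N-2)(N-3)$.

\vspace{0.3cm}

When all $d_n\le1$ we write $I:=\{n:d_n=1\}$, $a:=\min I$ and $c:=\max I$.

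\begin{lem}\label{list}
$\delta=0$ precisely in the following cases:
\begin{enumerate}
\item[(1)] $N=2$ and $d_1\le d_0+1$;
\item[(2)] $N\ge3$, all $d_n\le1$, and either $I=\{a,\dots,c\}$ or $I=\{0,\dots,c\}\setminus\{c-r\}$ with $1\le r<c$;
\item[(3)] $d=(2,1,0)$, $(2,1,1)$, $(1,2,1)$, $(2,2,1)$, $(3,2,1)$, $(3,2,0)$, $(2,1,1,0)$;
\item[(4)] $d=(3,1,1)$, $(3,0,1)$, $(2,0,1)$, $(2,0,1,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $N=2$ we have $b=\max(d_0,2d_1)$, and \eqref{delta} gives $\delta=\max(0,d_1-d_0-1)$.

Let all $d_n\le1$, and let $\nu=c-a+1-|I|$ be the number of gaps in $I$. If $a>0$, then $b=N+c-a$ and $\sigma=-1$, so $\delta=\nu$. If $a=0$, then $b=N+c-1$, and $\sigma$ is $0$ or $-1$ according as $\nu=0$ or $\nu>0$. So $\delta=\max(0,\nu-1)$. This gives (2).

Now let $N\ge3$, $\max d_n\ge2$ and $\delta=0$. Suppose that $\phi(n)>1$ for some $n\ge2$. For $G\in\T$ the function $Gp^{n-2}/F_p^2$ has degree at most $-\phi(n)<-1$ on each branch, by Lemma \ref{lat}(a) and \eqref{est}. The differential $Gp^{n-2}dk/F_p^2=-Gp^{n-2}dp/(F_kF_p)$ therefore has no residues at infinity, and
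\[
\sum_{P\in Z}\frac{G\,p^{n-2}}{F_kF_{pp}}(P)=0\qquad\forall G\in\T.
\]
This contradicts $\delta=0$. Hence $\phi(n)\le1$ for all $n\ge2$.

By concavity $\phi(2)\ge d_0\frac{N-2}{N}$ and $\phi(2)\ge d_1\frac{N-2}{N-1}$, so $N\le4$. For $N=3$ we get $d_0\le3$, $d_1\le2$, $d_2\le1$, and \eqref{delta} takes the values
\[
\begin{array}{c|cccccccc}
(d_0,d_1)&(0,2)&(1,2)&(2,2)&(3,2)&(3,1)&(3,0)&(2,1)&(2,0)\\\hline
d_2=1&1&0&0&0&0&0&0&0\\
d_2=0&2&1&1&0&1&2&0&1
\end{array}
\]
Here $b=6$ in the first six columns and $b=4+d_2$ in the last two. For $N=4$ we get $d_0=2$ and $d_1,d_2\le1$. Also $d_3=0$, since otherwise $\phi(2)\ge4/3$. Then $b=6$, and $\delta=0,0,1,2$ for $(d_1,d_2)=(1,1),(0,1),(1,0),(0,0)$ respectively.
\end{proof}

The next lemma says that the monodromy is doubly transitive on $Z$. Its proof is the usual incidence argument of enumerative geometry \cite{Ha}. We call a property \emph{algebraic} if it can be written with polynomial equations, inequations and quantifiers over $\C$. By Chevalley's theorem such a property defines a constructible set.

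\begin{lem}\label{mono}
Let at least two of the $d_n$ be positive, and consider an algebraic property of triples $(F,P,P')$ with $P\ne P'$ in $Z$. If for every $F\in U$ it holds for some pair $(P,P')$, then for generic $F$ it holds for all pairs.
\end{lem}

\begin{proof}
Let $Y$ be the variety of all such triples with $F\in\M^\circ$, so that $\dim Y=\dim\M$. We claim that for a triple in $Y$ the four functionals $G(P)$, $G_p(P)$, $G(P')$, $G_p(P')$ are independent on $\T$.

Let $d_n,d_m>0$ with $n\ne m$. Suppose $k(P)\ne k(P')$. The polynomials $(k-k(P'))p^n$ and $(k-k(P'))p^m$ are annihilated by the last two functionals, and their Wronskian in $p$ is nonzero at $P$ because $p(P)\neq0$. The same holds with $P$ and $P'$ exchanged, which proves the claim in this case. If $k(P)=k(P')$, then $F$ has two double roots in $p$. So $N\ge4$, and Hermite interpolation with $1,p,p^2,p^3$ proves the claim.

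Thus $Y$ is open in an affine bundle over an open subset of $\C^4$, and it is irreducible. The triples with the given property form a constructible subset of full dimension. Its complement has smaller dimension and does not dominate $\M$.
\end{proof}

\section{Quasiclassical deformations}

\subsection{Consistency and gauge transformations}

By a flux we mean a polynomial $Q$ in $k$ and $p$, of degree less than $N$ in $p$, whose coefficients are holomorphic functions of $x,\bu,\bu_x,\dots,\bu^{(m)}$ on some polydisc. Multiplied by $F_p$, equation \eqref{flow} becomes
\[
\sum_n(\partial_tu_n)\,p^n=[\partial_xQ].
\]
This is the system $\partial_t\bu=J_0\boldsymbol{a}$ of \cite{KM}. The right-hand side is a polynomial in $k$, so consistency means
\begin{equation}\label{cons}
\partial_xQ\in\Lambda.
\end{equation}
A flux is \emph{trivial} if
\begin{equation}\label{triv}
Q=\alpha\,\p+\beta(k)+\beta_0(k),\qquad\deg\beta\le\sigma,
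\end{equation}
where $\alpha$ and the coefficients of $\beta$ are arbitrary functions, and $\beta_0$ has constant coefficients. By \eqref{var} and Lemma \ref{lat}(b) such fluxes are consistent. The first term generates a change of $x$, the second a gauge transformation, and the third has no effect. Consistency and triviality are identities between holomorphic functions, so we may assume $\bu\in U$.

Every consistent flux is a trivial one plus a flux depending on $\bu$ only. To see this, subtract a trivial flux so that $Q$ contains neither the monomial $p$ nor the monomials $k^j$ with $j\le\sigma$. If $m\ge1$, the coefficients of $\bu^{(m+1)}$ in \eqref{cons} give $\partial Q/\partial u_{n,j}^{(m)}\in A\cap\Lambda$. These derivatives vanish by Lemma \ref{lat}(b), so we may descend to $m=0$. The part of \eqref{cons} free of $\bu_x$ then removes the explicit dependence on $x$ in the same way.

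From now on $Q$ depends on $\bu$ only. Condition \eqref{cons} says that there is a linear map $V=V(\bu)$ of $\T$ such that
\begin{equation}\label{V}
\partial_GQ=\frac{VG}{F_p}=\partial_{VG}\,\p,\qquad G\in\T.
\end{equation}
The flow is then the system of hydrodynamic type $\bu_t=V\bu_x$.

\subsection{Riemann invariants}

By the chain rule $\partial_GQ-Q_p\,G/F_p\in A$. Hence \eqref{V} implies
\begin{equation}\label{lam}
\rho(VG)=\lambda\,\rho(G),\qquad\lambda:=Q_p|_Z\in\C^Z.
\end{equation}
With \eqref{var} this gives $\partial_tk(P)=\lambda(P)\,\partial_xk(P)$, so the branch points are Riemann invariants, as observed in \cite{KM}. For a trivial flux all the velocities $\lambda(P)$ coincide. The converse also holds.

\begin{lem}\label{equal}
Let $b\ge2$ and let $Q$ be consistent. If $\lambda$ is constant on $Z$ for every $F\in U$, then $Q$ is trivial.
\end{lem}

\begin{proof}
Subtracting $\lambda(\bu)\p$ we may assume $\lambda=0$. Then $\partial_GQ\in A\cap\Lambda$, so
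\[
\partial_GQ=\theta(G)\,\p+\sum_{0\le j\le\sigma}\theta_j(G)\,k^j
\]
for some one-forms $\theta,\theta_j$ on $U$. The polar parts on $Z$ of the identity $\partial_H\partial_GQ=\partial_G\partial_HQ$ give $\theta(G)\rho(H)=\theta(H)\rho(G)$. The rank of $\rho$ is at least two, because $1\in\T$ and the functions $p,kp^m\in\T$ separate the points of $Z$. Therefore $\theta=0$, and the $\theta_j$ are closed. After subtracting another trivial flux we have $\partial_GQ=0$ for all $G$.

Now $Q$ is an algebraic function of $k$ which does not depend on $F$. Its finite branch points belong to $k(Z)$ for every $F\in U$. By \eqref{var} with $G=1$ none of the $k(P)$ is constant, so $Q$ has no finite branch points. As the curve is irreducible, $Q\in\C[k]$.
\end{proof}

\subsection{Two necessary conditions}

\begin{pro}\label{first}
If the family is not rigid, then $\delta=0$.
\end{pro}

\begin{proof}
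Let $Q$ be consistent and nontrivial. Assume first that at least two of the $d_n$ are positive, so that $b\ge2$. Consider the algebra
\[
S:=\{\mu\in\C^Z:\ \mu\,\rho(\T)\subset\rho(\T)\}.
\]
It contains $\lambda$ by \eqref{lam}. By Lemma \ref{equal}, after shrinking $U$, it separates some pair of points of $Z$ for every $F\in U$. This is an algebraic property of the pair. By Lemma \ref{mono}, $S$ separates all pairs for generic $F$, so $S=\C^Z$. Since $1\in\T$ we have $S\subset\rho(\T)$, and $\delta=0$.

Assume next that $d_m=M$ is the only positive degree. If $M=1$ or $(N,m)=(2,0)$, then $\delta=0$ by Lemma \ref{list}. We show that the other cases are rigid.

We have $p^{-m}F=R(p)-u_m(k)$ with $R$ a Laurent polynomial. So $Z$ is a union of sets
\[
Z_\xi=\{p=\xi,\ u_m(k)=R(\xi)\},\qquad R'(\xi)=0,
\]
of $M$ points each. Their number $b/M$ is $N-1$ if $m=0$ and $N$ otherwise, hence at least two. The space $W:=p^{-m}\rho(\T)$ consists of the functions $\psi(p)+\chi(k)$, with $\psi$ arbitrary and $\deg\chi<M$. By \eqref{lam}, $\lambda W\subset W$.

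The indicator function $\one_\xi$ of $Z_\xi$ lies in $W$, so $\lambda\one_\xi=\psi+\chi$. This function vanishes on another set $Z_{\xi'}$, which forces $\chi$ to be constant. Thus $\lambda$ takes a single value $\lambda_\xi$ on $Z_\xi$. Next write $\lambda k=\psi+\chi$. Since $M\ge2$, we get $\chi(k)=\lambda_\xi k-\psi(\xi)$ identically in $k$, for every $\xi$. So all the $\lambda_\xi$ coincide, and $Q$ is trivial by Lemma \ref{equal}.
\end{proof}

\begin{pro}\label{second}
Let at least two of the $d_n$ be positive and let $d_0=\max d_n$. If the family is not rigid, then for generic $F$
\[
\partial_G\partial_H\,\p\in\Lambda\qquad\forall G,H\in\T.
\]
\end{pro}

\begin{proof}
Let $B(G,H)$ be the class in $\hL/\Lambda$ of
\[
\partial_G\partial_H\,\p=\frac1{F_p}\frac{\partial}{\partial p}\Big(\frac{GH}{F_p}\Big).
\]
This is a symmetric bilinear form. By Lemma \ref{lat}(a), $B(G,H)=0$ means that finitely many coefficients of $[\partial_G\partial_H\p]$ vanish. These coefficients are rational in $\bu$, so the condition is algebraic. If $G$ is allowed to depend on $\bu$, then $\partial_H(\partial_G\p)$ changes by an element of $\Lambda$, by \eqref{var}, and still represents $B(G,H)$.

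Apply this first to $G=[\alpha\p+\beta]\in\ker\rho$, with $\alpha$ and $\beta$ independent of $\bu$. Since $\partial_H(\alpha\p+\beta)\in\Lambda$, we get $B(G,H)=0$. By Proposition \ref{first}, $B$ therefore descends to a form on $\T/\ker\rho=\C^Z$.

Now let $Q$ be consistent and nontrivial. From \eqref{V} and $\partial_H\partial_GQ=\partial_G\partial_HQ$ we get $B(VG,H)=B(G,VH)$. In the basis of indicator functions this reads
\[
\big(\lambda(P)-\lambda(P')\big)\,B(\one_P,\one_{P'})=0.
\]
By Lemma \ref{equal} some off-diagonal entry of $B$ vanishes on $U$. By Lemma \ref{mono} all of them vanish for generic $F$. Hence $B(\one_P,\one_P)=B(1,\one_P)$.

It remains to show that $B(1,H)=0$ for all $H$. This is the class of $g=\partial_H(1/F_p)$, and
\[
[g]=-\sum_i\frac{\partial_H\big(F_p(p_i)\big)}{F_p(p_i)}\prod_{j\ne i}\frac{p-p_j}{p_i-p_j}.
\]
The assumption $d_0=\max d_n$ means that all $s_i\ge0$. By Lemma \ref{gen}(a) every factor on the right then has coefficients of degree at most zero in $k$. So $g\in\Lambda$, and $B=0$.
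\end{proof}

\section{Classification of the deformations}

\begin{teh}\label{main}
The family \eqref{curve} admits a nontrivial consistent flux if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $N=2$ and $d_1\le d_0+1$;
\item[(ii)] $N\ge3$, all $d_n\le1$, and $\{n:d_n=1\}$ is either an interval $\{a,\dots,c\}$ or a set $\{0,\dots,c-2\}\cup\{c\}$ with $c\ge2$;
\item[(iii)] $(d_0,\dots,d_{N-1})$ is one of
\[
(2,1,0),\ (2,1,1),\ (1,2,1),\ (2,2,1),\ (3,2,1),\ (3,2,0),\ (2,1,1,0).
\]
\end{enumerate}
\end{teh}

The curves in (ii) are rational, and those in (iii) have genus one by the Riemann--Hurwitz formula. The vector $(0,2,1)$ is printed in the list of \cite{KM}, but it violates the inequalities given there and is omitted in \cite{KKMM}. By the theorem it is rigid. We prove necessity in Section \ref{srig} and sufficiency in Section \ref{shier}.

\subsection{Rigid families}\label{srig}

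By Proposition \ref{first} and Lemma \ref{list}, it remains to exclude case (4) of that lemma and case (2) with $2\le r<c$. Proposition \ref{second} applies to all of them.

Take a monomial $k^jp^n$ with $d_n<j\le\phi(n)$. For $g\in\hL$ let $\Phi(g)$ be its coefficient in $\prod_i(p-g_i)$. Then $\Phi(\p)=0$ on $U$. By \eqref{br}, the differential of $\Phi$ at $\p$ sends $g$ to minus the coefficient of $k^jp^n$ in $[g]$, so it annihilates $\Lambda$. In each case $\Phi$ depends only on the vector $h$ of coefficients $\gamma,\kappa$ displayed below. We write $e_r$ for the elementary symmetric polynomials.

\begin{itemize}
\item For $(3,1,1)$ and $(3,0,1)$ we have $p_i=\gamma_ik+\cdots$. The monomial $k^2p$ gives $\Phi=e_2(\gamma_1,\gamma_2,\gamma_3)$. The coefficients of $kp^2$ and $k^3$ in $F$ are functions of $h$.

\item For $(2,0,1)$ we have $p_1=\gamma_1k+\cdots$ and $p_{2,3}=\pm\gamma_2k^{1/2}+\kappa+\cdots$. The monomial $kp$ gives $\Phi=2\gamma_1\kappa-\gamma_2^2$. The coefficients of $kp^2$ and $k^2$ are functions of $h$.

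\item For $(2,0,1,0)$ the branches are $\pm\gamma_ik^{1/2}+\kappa_i+\cdots$, $i=1,2$. The monomial $kp$ gives $\Phi=2(\kappa_1\gamma_2^2+\kappa_2\gamma_1^2)$. The coefficients of $p^3$, $kp^2$ and $k^2$ are functions of $h$.

\item For $I=\{0,\dots,c\}\setminus\{c-r\}$ the first $N-c$ branches are the conjugates of $\gamma_0k^{1/(N-c)}+\cdots$, with $\gamma_0\ne0$, and the others tend to constants $\gamma_1,\dots,\gamma_c$. The monomial $kp^{c-r}$ gives
\begin{equation}\label{er}
\Phi=\pm\gamma_0^{N-c}\,e_r(\gamma_1,\dots,\gamma_c).
\end{equation}
The coefficients of $kp^n$, $n\in I$, are functions of $h$.
\end{itemize}

In each case the listed coefficients are independent coordinates on $\M$, and their number is one less than the length of $h$. Hence $F\mapsto h$ is a submersion onto an open piece of the hypersurface $\Phi=0$. Apart from the nonvanishing power of $\gamma_0$, each $\Phi$ is irreducible, being linear in one variable with coprime coefficients, and has degree at least two. So this piece is not contained in a hyperplane.

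If the family were not rigid, Proposition \ref{second} would make all second derivatives of $h$ tangent to the hypersurface. Its second fundamental form would vanish, and the piece would lie in a hyperplane. This contradiction proves the necessity in Theorem \ref{main}.

\subsection{Integrable hierarchies}\label{shier}

Let $d$ be one of the vectors of Theorem \ref{main}. We need two facts.

\emph{The space $\Lambda$ does not depend on $F\in U$.} If $d_n=\lfloor\phi(n)\rfloor$ for all $n$, then $\Lambda=\hL$ by Lemma \ref{lat}(a). For $N=2$ and for $(3,2,0)$ this equality of degrees can fail only at $n=N-1$. Since $[g]_{N-1}=\sum_ig_i$, we then have
\[
\Lambda=\{g\in\hL:\ \deg(g_1+\dots+g_N)\le d_{N-1}\}.
\]
The only other case is $I=\{0,\dots,c-2\}\cup\{c\}$. Here $\Lambda$ is the kernel in $\hL$ of the differential of \eqref{er} with $r=1$, that is,
\[
\Lambda=\{g\in\hL:\ \deg(g_{N-c+1}+\dots+g_N)<0\}.
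\]

\emph{We have $K=A+\Lambda$.} Given $f\in K$, let $[f]_+$ be the part of $[f]$ which is polynomial in $k$. Since $\delta=0$, there is $H\in\T$, holomorphic in $\bu$, which agrees with $[f]_+$ on $Z$. Then
\[
Q:=\frac{[f]_+-H}{F_p}\in A,\qquad [f-Q]=[f]-[f]_++H,
\]
so that $f-Q\in\Lambda$.

Choose a subspace $\Lambda'\subset\Lambda$, defined by the vanishing of finitely many coefficients of the $g_i$, which is complementary to $A\cap\Lambda$ at one point of $U$. It stays complementary nearby, so on $U$
\begin{equation}\label{split}
K=A\oplus\Lambda'.
\end{equation}
For $f\in K$ independent of $\bu$, let $Q_f$ be its component in $A$.

\begin{teh}\label{hier}
For the families of Theorem \ref{main} the following hold on $U$.
\begin{enumerate}
\item[(a)] Each $Q_f$ is consistent, and every consistent flux is the sum of some $Q_f$ and a trivial flux. The space of consistent fluxes modulo trivial ones is $K/(\Lambda+\C[k])$, which has infinite dimension.
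\item[(b)] The flows $\partial_{t_f}\p=\partial_xQ_f$ commute.
\item[(c)] The branch points $k(P)$ and the class of $\p$ in $\Lambda/\Lambda'$ are coordinates on $U$ in which all these flows are diagonal.
\end{enumerate}
\end{teh}

\begin{proof}
(a) We have $\partial_GQ_f=\partial_G(Q_f-f)\in\Lambda'$, so $Q_f$ is consistent. Conversely, let $Q(\bu)$ be consistent and let $f\in K$ be its value at one point of $U$. Its derivatives lie in the fixed space $\Lambda$, so $Q-f\in\Lambda$. Hence $Q-Q_f\in A\cap\Lambda$ is trivial.

By Lemma \ref{lat}(b), $Q_f$ is trivial exactly when $f\in\Lambda+\C[k]$. On this subspace $\deg(f_1-f_2)\le s_1$, whereas $\deg(f_1-f_2)$ is unbounded on $K$. So the quotient has infinite dimension.

(b) We use the pole counting argument familiar from Whitham theory \cite{FFM,Kr}. By \eqref{V},
\[
\partial_{t_f}Q_g-\partial_{t_g}Q_f=\frac{(V_gV_f-V_fV_g)\bu_x}{F_p}.
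\]
The left-hand side lies in $\Lambda'$. The numerator vanishes on $Z$ by \eqref{lam}, so the right-hand side lies in $A$. Both are zero by \eqref{split}, and therefore $\partial_{t_f}\partial_{t_g}\p=\partial_{t_g}\partial_{t_f}\p$.

(c) There are $b+\dim\ker\rho=\dim\M$ of these functions. If $\partial_G$ annihilates them all, then $G/F_p\in A\cap\Lambda'=0$, so they are coordinates. The $k(P)$ are Riemann invariants, and the class of $\p$ is constant in time because $\partial_xQ_f\in\Lambda'$.
\end{proof}

Part (a) completes the proof of Theorem \ref{main}.

\subsection{Singular curves}

Rigidity is a property of the family of plane models, and it places no restriction on the underlying Riemann surfaces. To show this we let the flux be any meromorphic function on the normalization with poles only over $k=\infty$. On a singular model such a function need not be a polynomial in $k$ and $p$. The construction below is a variant of Krichever's \cite{Kr}, with a condition at infinity in place of the normalization of periods.

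Let $k:\Gamma\to\mathbb{P}^1$ be a connected covering of any degree $N\ge2$ and any genus $\mathfrak g$, with simple ramification points $P_1,\dots,P_b$ over distinct finite values $k_1,\dots,k_b$. These values are local coordinates on the Hurwitz space of coverings with the same profile over $\infty$. Fix a divisor $D$ supported over $\infty$ with $\deg D\ge2\mathfrak g+1$. The spaces $L(D)$ of functions with poles bounded by $D$ form, locally, a vector bundle $\mathcal E$ over the Hurwitz space.

Since $D$ is very ample, a generic $\p\in L(D)$ has $d\p(P_j)\ne0$ for all $j$, and $(k,\p)$ maps $\Gamma$ birationally onto a curve of the form \eqref{curve}. Let $\widetilde A$ be the ring of functions on $\Gamma$ with poles only over $\infty$. Let $K$ again be the space of expansions over $\infty$, and let $\Lambda_D\subset K$ consist of those with poles bounded by $D$. Choose a fixed complement $\Lambda'$ of $L(D)$ in $\Lambda_D$, as before.

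\begin{teh}\label{sing}
Near a generic point of $\mathcal E$, for each $f\in K$ there is a unique $Q_f\in\widetilde A$ with $Q_f-f\in\Lambda'$. The equations $\partial_{t_f}\p=\partial_xQ_f$ form an infinite hierarchy of commuting systems of hydrodynamic type on $\mathcal E$, with Riemann invariants $k_j$.
\end{teh}

\begin{proof}
We have $\widetilde A\cap\Lambda_D=L(D)$ and $K/(\widetilde A+\Lambda_D)=H^1(\Gamma,\mathcal O(D))=0$. So $K=\widetilde A\oplus\Lambda'$, which defines $Q_f$.

Let $X$ be a tangent vector to $\mathcal E$. For a family $q\in\widetilde A$, the derivative $Xq$ has at $P_j$ the same polar part as $-X(k_j)\,dq/dk$. Hence $X\mapsto X\p$ is an injection into $L(D+\sum_jP_j)$. By the Riemann--Roch theorem both spaces have dimension $b+\deg D+1-\mathfrak g$, so it is a bijection.

The function $XQ_f$ lies in the same space. Therefore $XQ_f=(V_fX)\p$ for a linear map $V_f$, which multiplies $X(k_j)$ by $(dQ_f/d\p)(P_j)$. These are the analogues of \eqref{V} and \eqref{lam}, and commutativity follows as in Theorem \ref{hier}(b). By the last step in the proof of Lemma \ref{equal}, $V_f=0$ only if $Q_f\in\C[k]$. So there are infinitely many independent flows.
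\end{proof}

\subsection{Dispersionful counterpart}

Finally we consider the linear problems
\[
L\psi:=\Big(\partial_x^N-\sum_{n=0}^{N-1}u_n(k,x)\partial_x^n\Big)\psi=0,\qquad
\partial_t\psi=\widehat Q\psi:=\sum_{r=0}^{N-1}a_r\partial_x^r\psi.
\]
Here the $a_r$ are polynomials in $k,\bu_x,\bu_{xx},\dots$ with coefficients holomorphic in $\bu$. Their compatibility condition is $\sum_n(\partial_tu_n)\partial_x^n=\mathcal R(\widehat Q)$, where $\mathcal R(\widehat Q)$ is the remainder of $L\widehat Q-\widehat QL$ on right division by $L$. We call $\widehat Q$ consistent if the coefficient of $\partial_x^n$ in $\mathcal R(\widehat Q)$ has degree at most $d_n$ in $k$, for all $n$.

\begin{teh}\label{disp}
Let $d_1\ge\dots\ge d_{N-1}$, and suppose that $d$ is not listed in Theorem \ref{main}. Then every consistent operator has the form $\widehat Q=\alpha\,\partial_x+\beta(k)+\beta_0(k)$, with $\alpha,\beta,\beta_0$ as in \eqref{triv}.
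\end{teh}

\begin{proof}
Operators of this form are consistent. In $\mathcal R(\alpha\partial_x)$ the coefficient of $\partial_x^n$ is affine in the $u_m$ with $m\ge n$ and in $u_{n,x}$, and for $n=0$ it involves only $u_0$ and $u_{0,x}$. In $\mathcal R(\beta)$ that coefficient has degree at most $\sigma+\max_{m>n}d_m\le d_n$, since $\beta\ne0$ requires $\sigma\ge0$.

Grade the coefficients by the number of $x$-derivatives. Let $\widehat Q$ be consistent, let $w$ be the lowest weight occurring in it, and let $Q$ be the symbol of its part of weight $w$. By the Leibniz rule, the part of weight $w+1$ of $\mathcal R(\widehat Q)$ has as its symbol the remainder of $F_pQ_x-Q_pF_x$ modulo $F$, where the subscript $x$ acts on coefficients only. This remainder is $[\partial_xQ]$. Hence $Q$ is a consistent flux, and it is trivial by Theorem \ref{main}.

The part of weight $w$ of $\widehat Q$ is therefore of the stated form, and so it is consistent. We subtract it and repeat the argument, which ends after finitely many steps.
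\end{proof}

\noindent{\bf Example.} For $N=3$, $d_2=0$ and $d_0\ge d_1$, the only pairs left by Theorem \ref{disp} are $(d_0,d_1)=(1,0),(1,1),(2,1),(3,2)$. They are the degrees of the Boussinesq operator and of the three operators of Antonowicz, Fordy and Liu \cite{AFL} (see \cite[Section 3.3]{KKMM}). For $N\ge5$ and $d_1\ge\dots\ge d_{N-1}$, a nontrivial isospectral flow can exist only if $L$ is linear in $k$.

\end{document}
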